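\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\hP}{\widehat\Psi}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Iterated Dantzig Selectors and the Range of Sparsity\\ in High-Dimensional Errors-in-variables Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear regression with $n$ observations, $p$ noisy covariates and an $s$-sparse parameter. Belloni, Rosenbaum and Tsybakov attain the minimax rate in $\ell_q$-norm under a sensitivity condition on the design, provided that $s\lesssim\sqrt{n/\log p}$. We ask how far this range can be extended under the same condition. For i.i.d.\ subgaussian observations, and for fixed designs with Gaussian errors of known covariances, a polynomial-time estimator attains the rate for $s\lesssim n/\log p$ if $q>2$, and for $s\lesssim n^{q/2}$, up to logarithms, if $q\le2$. In the i.i.d.\ model, these limits are sharp up to logarithms for $1<q<\infty$: the rate cannot be attained when $s$ lies well between $n$ and $n^{q/2}$. In sup-norm, a well-conditioned random design requires no sparsity at all. Finally, for fixed designs with error variances known only on average, we show that the exponent in $s\lesssim\sqrt n$ cannot be improved for any $1<q<\infty$.
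\end{abstract}

\section{Introduction}

We observe a vector $y\in\R^n$ and an $n\times p$ matrix $Z$ generated by
\begin{equation}\label{model}
y=X\theta^*+\xi,\qquad Z=X+W.
\end{equation}
The design $X$ and the errors $\xi$, $W$ are hidden. The goal is to recover $\theta^*\in\R^p$, which has at most $s$ non-zero components, in the $\ell_q$-norm $|\cdot|_q$.

The usual sparse estimators are unreliable in this model, which led to the matrix uncertainty selectors of \cite{RT1,RT2} and then to the conic estimator of \cite{BRT}. Theorem 1 of \cite{BRT} makes two assumptions. The first one concerns the $\ell_q$-sensitivity of the design, recalled in Section~\ref{sec:sens}:
\begin{equation}\label{sens}
\kappa_q(s,u)\ge cs^{-1/q},
\end{equation}
where $u\in[3/2,3]$ is set by the tuning. The second one is
\begin{equation}\label{old}
s\le c_1\sqrt{n/\log(p/\e)}.
\end{equation}
Under these assumptions, with probability $1-O(\e)$,
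\begin{equation}\label{rate}
|\hat\theta-\theta^*|_q\le Cs^{1/q}\sqrt{\frac{\log(p/\e)}n}\,(1+|\theta^*|_2).
\end{equation}
The same paper proves a matching lower bound, with $\log(p/s)$ in place of $\log(p/\e)$.

When $X$ is observed, the Dantzig selector needs only \eqref{sens}. With errors in the design, a condition like \eqref{old} reappears in the later conic estimators of \cite{BRT2,BKR}; see \cite{RZ17} for a refined analysis and \cite{DZ} for another convex method. The non-convex corrected Lasso \cite{LW,RZ17} allows for $s\lesssim n/\log p$, given a bound on $|\theta^*|_1$. Its guarantees concern $q\le2$ and use a Restricted Eigenvalue (RE) condition, which for these $q$ is stronger than \eqref{sens}. For $q>2$ they only give $\sqrt s$ in place of $s^{1/q}$. Support recovery and sup-norm bounds are studied in \cite{CC} for isotropic designs, and in \cite{LW17} by a primal-dual witness argument. Without measurement errors, \cite{CLTZ} separates two models of sup-norm recovery, with sample sizes nearly linear and quadratic in $s$. To our knowledge, two questions remain open.

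\smallskip
\noindent$\bullet$ Does \eqref{sens} alone give the rate \eqref{rate} beyond the range \eqref{old}, in particular for $q>2$?

\smallskip
\noindent$\bullet$ Can the restriction on $s$ be dropped altogether?

\smallskip
We answer the first question positively for i.i.d.\ subgaussian observations, and for fixed designs with Gaussian errors of known covariances. For $q>2$, condition \eqref{old} is replaced by $s\le c_1n/\log(p/\e)$. For $q\le2$, it is replaced by $s\le n^{q/2}$ up to logarithms (Theorem~\ref{th:main}). Like the conic estimator, our estimator runs in polynomial time and uses neither $s$ nor any norm of $\theta^*$.

The answer to the second question depends on $q$. In the i.i.d.\ model, no restriction is needed for $q=\infty$ if the design is well conditioned (Theorem~\ref{th:sup}), nor for $q=1$ if a bound on $|\theta^*|_2$ is available (Theorem~\ref{th:pilot}). For $1<q<\infty$, no estimator attains \eqref{rate} when $s$ lies well between $n$ and $n^{q/2}$ (Theorem~\ref{th:lowR}). Above both values, the zero vector attains it. This settles the range of validity of \eqref{rate} in that model, up to logarithms.

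Our assumptions on the errors differ from those of \cite{BRT}, and some change is unavoidable. Under the exact assumptions of \cite{BRT}, we show that \eqref{old} is necessary up to logarithms for every $1<q<\infty$ (Theorem~\ref{th:lowA}).

Sections~\ref{sec:ass} and~\ref{sec:sens} contain the assumptions and a new inequality for sensitivities. The estimator and the upper bounds are in Section~\ref{sec:est}, and the lower bounds in Section~\ref{sec:low}. Proofs are in the appendices.

\section{Assumptions on the model}\label{sec:ass}

A variable $\zeta$ is $\gamma$-subgaussian if $\E e^{t\zeta}\le e^{\gamma^2t^2/2}$ for all $t\in\R$. A vector is $\gamma$-subgaussian if all its inner products with unit vectors are. Let $x_i$, $w_i$, $z_i$ be the rows of $X$, $W$, $Z$. Put $\Psi=X^TX/n$ for a fixed design and $\Psi=\E x_1x_1^T$ for a random one, and write
$$
|d|_\Psi^2=d^T\Psi d,\qquad \|d\|^2=|d|_2^2+|d|_\Psi^2,\qquad D=\frac1n\sum_{i=1}^n\E w_iw_i^T .
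$$
Throughout, $\max_j\Psi_{jj}\le m_2$ with $m_2\ge1$, the $\xi_i$ are $\sigma$-subgaussian, and the $w_i$ are $\sigma_*$-subgaussian. We fix $\e\in(0,1/2)$ and take $n\ge3$, $p\ge\max(2,\log n)$. We consider three models.

{\it
\begin{itemize}
\item[(A)] $X$ is deterministic. The $\xi_i$ and $w_i$ are all independent, and each $w_i$ has uncorrelated components. A diagonal matrix $\widehat D$ is available such that
\begin{equation}\label{Dhat}
\bP\Big[\max_j|\widehat D_{jj}-D_{jj}|>c_b\sqrt{\log(p/\e)/n}\Big]\le\e/2 .
\end{equation}
\item[(G)] $X$ is deterministic. The $\xi_i$ and $w_i$ are all independent, and $w_i\sim{\cal N}(0,D_i)$ with known matrices $D_i$.
\item[(R)] The triples $(x_i,w_i,\xi_i)$ are i.i.d., with mutually uncorrelated $x_i$, $w_i$ and $\xi_i$. For all $d$, the variable $x_i^Td$ is $\sigma_x\|d\|$-subgaussian. The matrix $D$ is diagonal, and a diagonal $\widehat D$ satisfying \eqref{Dhat} is available, independent of the sample.
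\end{itemize}}

\noindent Model (A) is that of \cite{BRT}. In (R), $w_i$ may depend on $x_i$, as it does for missing data, and $\widehat D$ may come from held-out observations. We call $m_2,\sigma,\sigma_*,\sigma_x,c_b$ the \emph{model constants} and treat them as known. We set
$$
\mu=C_0\sqrt{\frac{\log(p/\e)}n},\qquad t^*=1+|\theta^*|_2,
$$
where $C_0\ge\sqrt{m_2}$ is the function of the model constants given by Lemma~\ref{lem:stoch}. We assume that $\mu\le1$.

\section{Sensitivities}\label{sec:sens}

Let $C_J(u)=\{\D\in\R^p:|\D_{J^c}|_1\le u|\D_J|_1\}$. The $\ell_q$-sensitivity of \cite{GT} and the compatibility constant of \cite{vdGB}, in our normalisation, are
$$
\kappa_q(s,u)=\min_{|J|\le s}\ \min_{\D\in C_J(u),\,|\D|_q=1}|\Psi\D|_\infty,\qquad
\phi=\min_{|J|\le s}\ \min_{\D\in C_J(1),\,|\D|_1=1}|\D|_\Psi^2 .
$$
We abbreviate $\kappa_q=\kappa_q(s,3/2)$. Our upper bounds use \eqref{sens} with $u=3/2$, its weakest form. Our lower bounds hold with $u=3$, its strongest form.

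The error of our estimator need not lie in any of these cones. The next lemma shows that the sensitivities control it all the same.

\begin{lemma}\label{lem:sens}
Let $1\le q\le\infty$.
\begin{itemize}
\item[(i)] For every $\D\in\R^p$, we have $\kappa_q|\D|_q\le|\Psi\D|_\infty+72\phi|\D|_1$.
\item[(ii)] We have $\kappa_1/7\le\phi\le m_2/s$.
\item[(iii)] If $\kappa_q\ge cs^{-1/q}$, then $\kappa_r\ge(2c/5)s^{-1/r}$ for $1\le r\le q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h_0\in C_J(1)$ attain $\phi$. Since $|(h_0)_{J^c}|_1\le1/2$, we have $h_0+e\in C_J(3/2)$ whenever $|e|_1\le1/6$. Let $f$ minimise $\frac12|h_0-f|_\Psi^2+6\phi|f|_1$, with $f=0$ if $\phi=0$, and put $h=h_0-f$. Comparison with $f=0$ gives $|f|_1\le1/12$, and the optimality conditions give $|\Psi h|_\infty\le6\phi$. If $|\D|_1=1/12$, both $h\pm\D$ lie in $C_J(3/2)$, so that
$$
2\kappa_q|\D|_q\le\kappa_q(|h+\D|_q+|h-\D|_q)\le2|\Psi\D|_\infty+12\phi .
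$$
This is (i), by homogeneity. Also, $\frac{11}{12}\kappa_1\le\kappa_1|h|_1\le6\phi$. Averaging $|\D|_\Psi^2$ over random signs $\pm1/s$ on $s$ coordinates gives $\phi\le m_2/s$. Finally, $|\D|_1\le\frac52s^{1-1/q}|\D|_q$ on $C_J(3/2)$. H\"older's inequality then yields $|\D|_r\le\frac52s^{1/r-1/q}|\D|_q$, which proves (iii).
\end{proof}

For a fixed design with $p\ge2n$, condition \eqref{sens} itself limits $s$. Indeed, the projector on the kernel of the first $2n$ columns has a diagonal entry at least $1/2$. The corresponding column $\D$ satisfies $\Psi\D=0$, $|\D|_\infty\ge1/2$ and $|\D|_1\le\sqrt{2n}$. By Lemma~\ref{lem:sens}, \eqref{sens} forces $s^{1-1/q}\lesssim\sqrt n$. The population sensitivities of model (R) are free of this limitation.

\section{Estimator based on iterated Dantzig selectors}\label{sec:est}

Let $\hP$ be the bias-corrected Gram matrix. Condition \eqref{old} comes from the bound $|(\hP-\Psi)\D|_\infty\lesssim\mu|\D|_1$. For $\D$ independent of $\hP$, one has the better bound $\mu\|\D\|$. We therefore correct a pilot estimator repeatedly, on independent blocks of data. Each correction overfits its block, but the next one repairs this with half the $\ell_1$ budget. An $\ell_r$ constraint with $r>2$ makes the Euclidean norms of the corrections summable.

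\paragraph{Blocks.}
Take \emph{costs} $v_l\in[1,n]$ with $\sum_l1/v_l\le1$. Each block provides a pair $(\hat\gamma_l,\hP_l)$ and a score $S_l(\theta)=\hat\gamma_l-\hP_l\theta$.

In model (R), the blocks are disjoint subsamples of sizes $\lfloor n/v_l\rfloor$. Then $\hat\gamma_l$ and $\hP_l+\widehat D$ are the averages of $z_iy_i$ and $z_iz_i^T$ over the subsample. In model (A), we only use the whole sample, as one block of cost 1.

In model (G), we use the cloning device of \cite{Nem}. Adding a fictitious block if needed, assume that $\sum_l1/v_l=1$. Draw independent $u_{il}\sim{\cal N}(0,v_lD_i)$, put $\bar u_i=\sum_lu_{il}/v_l$, and let $Z_l$ have rows $z_i+u_{il}-\bar u_i$. The vector $\bar u_i$ is ${\cal N}(0,D_i)$ and independent of $(u_{il}-\bar u_i)_l$. Hence the matrices $Z_l-X$ are independent, with independent ${\cal N}(0,v_lD_i)$ rows. We set $\hat\gamma_l=Z_l^Ty/n$ and $\hP_l=Z_l^TZ_l/n-v_lD$.

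\paragraph{The pilot.}
For a block of cost $v$ with score $S$, a convex set $\Theta$ and $t>0$, let
\begin{equation}\label{pilot}
\tilde\theta\in\argmin\{|\theta|_1:\ \theta\in\Theta,\ |\theta|_2\le t,\ |S(\theta)|_\infty\le v\mu t\}.
\end{equation}

\paragraph{The iterations.}
Choose $r\in(2,\infty]$ and define $a\in(0,1/2]$ by $1/2=a+(1-a)/r$. Put
$$
\eta=\frac{a^3}{800},\qquad \bar s=\frac{\eta^2}{\mu^2},\qquad M=\lceil\log_2(4/\mu)\rceil,\qquad K=\lceil\log_2(m_2\bar s)\rceil,
$$
and suppose that $\bar s\ge1$. We use the following blocks:
\begin{itemize}
\item a pilot block of cost 4, with score $S_{\rm pil}$;
\item for $0\le m\le M$, a starting block of cost $2^{m+3}$, with score $S_m$;
\item for $0\le m\le M$ and $0\le k<K$, two blocks of cost $v_{mk}=32a^{-2}2^{am+ak/2}$, with matrices $\hP_{mk}$ and $\hP'_{mk}$.
\end{itemize}
Since $1-2^{-x}\ge x/2$ on $[0,1]$, the inverse costs sum to at most $\frac14+\frac14+\frac12$. Since $\mu\le\eta$, all costs are at most $m_2/\mu^2\le n$.

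Given $t>0$ and $\tau\ge\mu t$, start from $\bar\theta_M=0$ and perform the following \emph{pass} for $m=M,\dots,0$.
\begin{enumerate}
\item Put $\tau_m=2^m\tau$, $\varrho_m=\bar s^{1/r}\tau_m$ and $B_m=\{\theta:|\theta-\bar\theta_m|_r\le\varrho_m/2\}$.
\item Let $\theta_0$ solve \eqref{pilot} on the pilot block with $\Theta=B_m$, and put $g_0=S_m(\theta_0)$.
\item For $k=0,\dots,K-1$, with $\lambda_k=(50-16\cdot2^{-ak/2})\tau_m$, compute
\begin{gather}
h_k\in\argmin\{|h|_1:\ \theta_k+h\in B_m,\ |g_k-\hP_{mk}h|_\infty\le\lambda_k\},\label{step}\\
\theta_{k+1}=\theta_k+h_k,\qquad g_{k+1}=g_k-\hP'_{mk}h_k.\nonumber
\end{gather}
\item Put $\bar\theta_{m-1}=\theta_K$.
\end{enumerate}
The output is $\hat\theta(t,\tau)=\bar\theta_{-1}$. We always select the minimiser of least Euclidean norm, and return 0 if there is none.

To choose $t$, start from $t_0=2+2\sqrt{\bar s}\,|S_{\rm pil}(0)|_\infty$ and halve $t$ as long as $1+|\hat\theta(t,\mu t)|_2\le t/4$, reusing the same blocks. Our estimator $\hat\theta$ is $\hat\theta(t,\mu t)$ at the final value of $t$. On the event considered below, it requires $O(\log^3(np))$ convex programs.

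Several ingredients have antecedents. Reducing a residual with fresh batches is the principle of the golfing scheme \cite{Gross}. The update of $g_k$ is a recursive gradient estimate \cite{SARAH}. The slowly growing thresholds resemble recursive regularisation \cite{AZ}.

The following theorem is our main result.

\begin{theorem}\label{th:main}
Assume (G) or (R). Let $\theta^*$ be $s$-sparse, let $1\le q\le\infty$, and suppose that $\kappa_q\ge cs^{-1/q}$. Suppose also that one of the following holds:
\begin{itemize}
\item[(i)] $q>2$, $r=\min(q,3)$ and $\displaystyle s\le\frac{c_1n}{\log(p/\e)}$;
\item[(ii)] $q\le2$, $r=2+1/\log n$ and $\displaystyle s^{2/q}\le\frac{c_1n}{\log^6(n)\log(p/\e)}$.
\end{itemize}
Here $c_1>0$ is a small enough constant depending only on $c$, $q$ and the model constants. Then, with probability at least $1-\e$,
$$
|\hat\theta-\theta^*|_q\le Cs^{1/q}\sqrt{\frac{\log(p/\e)}n}\,(1+|\theta^*|_2),\qquad
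|\hat\theta-\theta^*|_\Psi^2\le Cs\,\frac{\log(p/\e)}n\,(1+|\theta^*|_2)^2,
$$
where $C$ depends only on $c$ and the model constants.
\end{theorem}

No RE condition and no bound on the largest eigenvalue of $\Psi$ are assumed. Theorem~\ref{th:main} follows from a statement which covers all norms at once. We have not tried to optimise the numerical constants.

\begin{theorem}\label{th:gen}
Assume (G) or (R), and let $\theta^*$ be $s$-sparse. Suppose that $\bar s\ge1$, $\kappa_1\ge C_1/\bar s$ and $\kappa_r\ge C_1\bar s^{-1/r}$, where $C_1=2\cdot10^7$. Then, with probability at least $1-\e$,
$$
|\Psi(\hat\theta-\theta^*)|_\infty\le C\mu t^*,\qquad |\hat\theta-\theta^*|_q\le\frac{C\mu t^*}{\kappa_q}\quad\text{for all }1\le q\le\infty,
$$
where $C$ is a numerical constant.
\end{theorem}

These are the guarantees of the Dantzig selector with observed design and noise level $t^*$. In sup-norm, one can go further.

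\begin{theorem}\label{th:sup}
Assume (R), and let $\theta^*$ be $s$-sparse for an arbitrary $1\le s\le p$. Suppose that $\kappa_\infty\ge c$, that the eigenvalues of $\Psi$ lie in $[1/\Lambda,\Lambda]$, and that $\log(p/\e)\le c_1n$. Then a polynomial-time estimator, which uses $c$ and $\Lambda$ but not $s$, satisfies \eqref{rate} for $q=\infty$ with probability at least $1-\e$. The constants $C$ and $c_1$ depend only on $c$, $\Lambda$ and the model constants.
\end{theorem}

For $s=p$, the condition $\kappa_\infty\ge c$ says that the rows of the unknown matrix $\Psi^{-1}$ have $\ell_1$-norm at most $1/c$, and $\theta^*$ is then arbitrary. The closest earlier result is \cite{BFZ}. It treats one coefficient of a dense model without measurement errors, when the corresponding row of $\Psi^{-1}$ is sparse.

Our last upper bound is simpler and also covers model (A). Unlike Theorem~\ref{th:main}, it needs a bound on $|\theta^*|_2$.

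\begin{theorem}\label{th:pilot}
Assume (A), (G) or (R). Let $\theta^*$ be $s$-sparse for an arbitrary $s$, and suppose that $\kappa_q\ge cs^{-1/q}$. Let $\tilde\theta$ solve \eqref{pilot} on the whole sample, with $\Theta=\R^p$ and a given $t\ge t^*$. Then, with probability at least $1-\e$,
$$
|\tilde\theta-\theta^*|_1\le Cs\mu t,\qquad|\tilde\theta-\theta^*|_\Psi^2\le Cs\mu^2t^2,\qquad|\tilde\theta-\theta^*|_q\le Cs^{1/q}\mu t(1+s\mu),
$$
where $C$ depends only on $c$ and $m_2$.
\end{theorem}

\section{Minimax lower bounds}\label{sec:low}

We first show that the ranges in Theorem~\ref{th:main} cannot be substantially enlarged. Define
$$
h=\begin{cases}\min\big\{s^{1/q}/\sqrt n,\ (n/s)^{(q-1)/(4-q)}\big\}&\text{if }1<q<2,\\[1mm]
\min\big\{\sqrt n/s^{1/q},\ (s/n)^{1/(3q-4)}\big\}&\text{if }2<q<\infty.\end{cases}
$$

\begin{theorem}\label{th:lowR}
There are numerical constants $c,c',n_0>0$ such that the following holds if $n\ge n_0$, $h\ge2$ and $p\ge100s^2$. Consider model (R) with independent $x_i\sim{\cal N}(0,\Psi)$, $w_i\sim{\cal N}(0,I)$ and $\xi_i\sim{\cal N}(0,1)$. Then
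$$
\inf_{\hat T}\ \sup_{\Psi,\theta^*}\ \bP\Big[|\hat T-\theta^*|_q\ge c'h\,\frac{s^{1/q}}{\sqrt n}\Big]\ge\frac14 .
$$
The infimum is over all estimators. The supremum is over $\Psi\preceq3I$ with $\kappa_q(s,3)\ge cs^{-1/q}$, and over $s$-sparse $\theta^*$ with $|\theta^*|_2\le1$.
\end{theorem}

If $s\asymp n^b$ with $b$ strictly between $1$ and $q/2$, then $h$ is a positive power of $n$. So \eqref{rate} fails for suitable $p$ polynomial in $n$. For $s\ge\max(n,n^{q/2})$, the zero vector satisfies \eqref{rate}, because $|\theta^*|_q\le s^{(1/q-1/2)_+}|\theta^*|_2$.

We next turn to model (A), where only the averages of the error variances are known.

\begin{theorem}\label{th:lowA}
Let $1<q<\infty$, $R>0$, $2\sqrt n\le s\le n/4$ and $p\ge2s$. Suppose that there is an $\lfloor n/4\rfloor\times(p-s)$ matrix $X'$ such that $\Psi'=X'^TX'/n$ has diagonal entries at most $1$ and sensitivity $\kappa_q(s,4)\ge c_0s^{-1/q}$. Then there are $C,c,c',n_0>0$, depending only on $q$ and $c_0$, such that for $n\ge n_0$,
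$$
\inf_{\hat T}\ \sup\ \bP\Big[|\hat T-\theta^*|_q\ge c'R\min\Big\{1,\ \frac{s^{1+1/q}}n,\ \frac{s^{3/(2q)}}{\sqrt n}\Big\}\Big]\ge\frac13 .
$$
The supremum is over the following instances of (A): $\max_j\Psi_{jj}\le C$; $\kappa_q(s,3)\ge cs^{-1/q}$; $\theta^*$ is $s$-sparse with $|\theta^*|_2\le R$; $\xi\sim{\cal N}(0,I)$; and $W$ has independent Gaussian entries with variances in $[1/2,3/2]$ and $D=\widehat D=I$.
\end{theorem}

The matrix $X'$ only serves to fill the remaining columns. It exists if $p\le n/4$, by taking orthogonal columns. For $q\le2$, it also exists when $s\log(ep/s)/n$ is small, since Gaussian matrices then satisfy the RE condition \cite{RZ13}.

Take $R=1$ and $p$ polynomial in $n$. The bound exceeds \eqref{rate} by a power of $n$ when $s\asymp n^b$ with $1/2<b<\min(1,q/2)$. For $q\le2$, the third term of the minimum is redundant. Together with Theorem~\ref{th:pilot}, this identifies the minimax rate in model (A) as $s^{1+1/q}/n$, up to a factor $\log p$, for $2\sqrt n\le s\le n^{q/(q+1)}$. In particular, under \eqref{sens} with $q=2$, uniformly consistent estimation is impossible for $s\ge n^{2/3}$. By Theorem~\ref{th:main}, knowing the variances row by row restores it almost up to $s=n$.

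We have not closed the logarithmic gaps between the upper and lower bounds, including the factor $\log^6n$ in Theorem~\ref{th:main}(ii). The case $q=\infty$, $p<2n$ of model (A) also remains open.

\section*{Appendix A. Bounds on stochastic error terms}

Let ${\cal D}$ be the complement of the event in \eqref{Dhat}, or the whole space in model (G).

\begin{lemma}\label{lem:stoch}
For any numerical constant $N$, one can choose $C_0$ so that the following holds. Take a block of cost $v$, and put $E=\hP-\Psi$ and $\nu=v\mu$. For each statement below, the probability that ${\cal D}$ holds and the statement fails is at most $\e p^{-N}$.
\begin{itemize}
\item[(a)] $|S(\theta^*)|_\infty\le\nu t^*$.
\item[(b)] $|Ed|_\infty\le\nu\|d\|$, where $d$ is a given vector. In (G) and (R), $d$ may be a function of the other blocks.
\item[(c)] For all $d,d'\in\R^p$, $\ |d'^TEd|\le\nu(|d|_1\|d'\|+\|d\||d'|_1)+\nu^2|d|_1|d'|_1$.
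\end{itemize}
\end{lemma}

\begin{proof}
On ${\cal D}$, the matrix $\widehat D-D$ is diagonal with entries $O(\delta)$, where $\delta=\sqrt{\log(p/\e)/n}\le1$. Its contribution is absorbed by increasing $C_0$. We may thus take $\widehat D=D$, and then $E$ is independent of the other blocks.

We use Bernstein's inequality \cite{Ver} in the following form. Consider $n'$ independent products of a $\gamma$-subgaussian and a $\gamma'$-subgaussian variable. Their centred average exceeds $C\gamma\gamma'(\sqrt{x/n'}+x/n')$ in absolute value with probability at most $2e^{-x}$. It follows that, for fixed $d,d',j$, with probability at least $1-Ce^{-x}$,
\begin{equation}\label{bern}
|d'^TEd|\le Cv\|d\|\|d'\|\Big(\sqrt{\frac xn}+\frac xn\Big),\qquad|S(\theta^*)_j|\le Cvt^*\Big(\sqrt{\frac xn}+\frac xn\Big).
\end{equation}
Indeed, in (R) both quantities are centred averages of at least $n/(2v)$ products, namely $(z_i^Td)(z_i^Td')$ and $z_{ij}(\xi_i-w_i^T\theta^*)$. In (A) and (G), let $W$ denote the error matrix of the block. Its rows are $\sqrt v\sigma_*$-subgaussian. Up to centring,
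\begin{align*}
n\,d'^TEd&=(Xd')^TWd+(Xd)^TWd'+(Wd')^TWd,\\
nS(\theta^*)_j&=(Xe_j)^T(\xi-W\theta^*)+(We_j)^T(\xi-W\theta^*).
\end{align*}
The terms containing $X$ are subgaussian, and Bernstein's inequality handles the others. Since $\|e_j\|^2\le1+m_2$, a union bound over $j$ gives (a) and (b).

For (c), take a $1/4$-net of the $\|\cdot\|$-unit sphere in each $k$-dimensional coordinate subspace. There are at most $(9p)^{2k}$ pairs of net points. Apply \eqref{bern} with $x=C'k\log(p/\e)$ and sum over $k$. With the required probability, for all $k$ and all $k$-sparse $d,d'$,
$$
|d'^TEd|\le Cv(\sqrt k\,\delta+k\delta^2)\|d\|\|d'\| .
$$
We extend this to all vectors by Maurey's sampling argument, as in \cite{Oli}. Let $\tilde d$ be the average of $k$ independent copies of $|d|_1{\rm sign}(d_I)e_I$, where $\bP(I=j)=|d_j|/|d|_1$. Then $\E\tilde d=d$ and $\E\|\tilde d\|^2\le\|d\|^2+(1+m_2)|d|_1^2/k$. Sampling $d$ and $d'$ independently, we get
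$$
|d'^TEd|\le Cv(\sqrt k\,\delta+k\delta^2)\Big(\|d\|+\frac{|d|_1}{\sqrt k}\Big)\Big(\|d'\|+\frac{|d'|_1}{\sqrt k}\Big).
$$
By symmetry, assume that $\rho:=|d|_1/\|d\|\ge|d'|_1/\|d'\|$, and note that $\rho\ge(1+m_2)^{-1/2}$. If $\rho\le1/\delta$, the choice $k=\lceil\rho^2\rceil$ gives the bound $Cv\delta|d|_1\|d'\|$. Otherwise, $k=\lceil\delta^{-2}\rceil$ gives $Cv\delta|d|_1(\|d'\|+\delta|d'|_1)$. Both imply (c).
\end{proof}

\section*{Appendix B. Proofs of the upper bounds}

We start with the pilot.

\begin{lemma}\label{lem:pilot}
Suppose that (a) and (c) of Lemma~\ref{lem:stoch} hold for the block used in \eqref{pilot}, that $\theta^*\in\Theta$, and that $t\ge t^*$. Then $\D=\tilde\theta-\theta^*$ lies in $C_J(1)$, where $J$ is the support of $\theta^*$. Moreover, $|\D|_2\le2t$, $|\hP\D|_\infty\le2\nu t$, and
\begin{equation}\label{pil}
\phi|\D|_1^2\le|\D|_\Psi^2\le12\nu t|\D|_1+6\nu^2|\D|_1^2 .
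\end{equation}
If $\phi\ge12\nu^2$, then $|\D|_\Psi^2\le24\nu t|\D|_1$ and $\phi|\D|_1\le24\nu t$.
\end{lemma}

\begin{proof}
By (a), $\theta^*$ is feasible, which gives the first three claims. By (c),
$$
|\D|_\Psi^2\le2\nu t|\D|_1+2\nu|\D|_1(2t+|\D|_\Psi)+\nu^2|\D|_1^2 .
$$
Since $2\nu|\D|_1|\D|_\Psi\le\frac12|\D|_\Psi^2+2\nu^2|\D|_1^2$, we obtain \eqref{pil}. If $\phi\ge12\nu^2$, its last term is at most $\frac12|\D|_\Psi^2$.
\end{proof}

The next lemma is the core of the argument. Put $C_2=3\cdot10^4$.

\begin{lemma}\label{lem:pass}
Assume (G) or (R), $\bar s\ge1$ and $\kappa_r\ge C_1\bar s^{-1/r}$. Let $t$ and $\tau\ge\mu t$ be functions of the pilot block. Suppose that $t\ge t^*$ and that, for every convex $\Theta$ containing $\theta^*$, the pilot exists and its error $\D_0$ satisfies
\begin{equation}\label{H}
\phi|\D_0|_1\le96\tau,\qquad|\D_0|_\Psi^2\le\bar s\tau^2/200 .
\end{equation}
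Then, on ${\cal D}$ and outside $O((M+1)(K+1))$ exceptional events of Lemma~\ref{lem:stoch}, the error $\D=\hat\theta(t,\tau)-\theta^*$ satisfies
$$
|\Psi\D|_\infty\le84\tau,\qquad\kappa_q|\D|_q\le C_2\tau\quad\text{for all }1\le q\le\infty .
$$
\end{lemma}

\begin{proof}
We show that if $|\bar\theta_m-\theta^*|_r\le\varrho_m/4$, then the output of pass $m$ satisfies
\begin{equation}\label{goal}
|\Psi(\theta_K-\theta^*)|_\infty\le84\tau_m,\qquad\kappa_q|\theta_K-\theta^*|_q\le C_2\tau_m\quad\text{for all }q .
\end{equation}
With $q=r$, this gives $|\bar\theta_{m-1}-\theta^*|_r\le\varrho_m/8=\varrho_{m-1}/4$. Since $|\theta^*|_r\le\tau/\mu\le\varrho_M/4$, the lemma then follows by descending induction on $m$.

\smallskip
\emph{Notation.} Fix $m$, and write $B=B_m$, $\varrho=\varrho_m$, $\mu_k=v_{mk}\mu$ and $F(\theta)=\Psi(\theta^*-\theta)$. Note that $\phi>0$ by Lemma~\ref{lem:sens}. Put
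\begin{gather*}
A^*=96\tau/\phi,\qquad A_k=2^{-k}\min(A^*,\bar s\tau/400),\\
R_k=\sqrt{\bar s}\,\tau\,2^{(1-a)m-ak},\qquad\gamma_k=a\tau_m2^{-ak/2}.
\end{gather*}
The definitions and $a\le1/2$ give
\begin{equation}\label{num}
\mu_kR_k=\frac{\gamma_k}{25},\quad\mu_kA_k\le\frac{R_k}{100},\quad\tau_mA_k\le\frac{R_k^2}{400},\quad\sum_k\gamma_k\le4\tau_m,\quad\lambda_{k+1}-\lambda_k\ge4\gamma_k .
\end{equation}
We use two facts, valid for any $x\ge1$. First, by H\"older's inequality $|d|_2\le|d|_1^a|d|_r^{1-a}$,
\begin{equation}\label{hold}
|d|_1\le xA_k\ \text{ and }\ |d|_r\le x\varrho\quad\Longrightarrow\quad|d|_2\le xR_k .
\end{equation}
Second, by Lemma~\ref{lem:sens}(i), if $|F(\theta)|_\infty\le84\tau_m$ and $|\theta-\theta^*|_1\le4xA^*$, then
\begin{equation}\label{star}
\kappa_q|\theta-\theta^*|_q\le C_2x\tau_m\ \text{ for all }q,\qquad\text{and hence}\quad|\theta-\theta^*|_r\le x\varrho/8 .
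\end{equation}
For $x=1$, such a $\theta$ belongs to $B$.

We also introduce auxiliary vectors. With $\D_0=\theta_0-\theta^*$, let
\begin{align*}
d_0&\in\argmin_d\big\{\tfrac12|\D_0+d|_\Psi^2+\tau|d|_1\big\},\\
d_{k+1}&\in\argmin_d\big\{\tfrac12|d|_\Psi^2-d^Tg_{k+1}+(\lambda_k+2\gamma_k)|d|_1\big\}.
\end{align*}
We work on the event where (a) and (c) of Lemma~\ref{lem:stoch} hold for all blocks, and where (b) holds for $\D_0$ on the starting block, for $d_k$ on $\hP_{mk}$, and for $h_k$ on $\hP'_{mk}$. Each of these vectors depends only on blocks used before the one it is paired with, so (b) applies.

We prove by induction on $k$ that
\begin{itemize}
\item[(I)] $\theta_k\in B$ and $|\theta_k-\theta_0|_1\le2A_0-2A_k$, so that $|\theta_k-\theta^*|_1\le3A^*$;
\item[(II)] $|g_k-F(\theta_k)|_\infty\le32\tau_m+\frac14\sum_{j<k}\gamma_j\le33\tau_m$;
\item[(III)] $\theta_k+d_k\in B$, $\ |d_k|_1\le A_k$, $\ |d_k|_\Psi\le R_k$ and $|g_k-\Psi d_k|_\infty\le\lambda_k-\gamma_k$.
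\end{itemize}

\emph{The case $k=0$.} Since $\theta^*\in B$, \eqref{H} applies and (I) holds. We have $g_0-F(\theta_0)=S_m(\theta^*)-(\hP_m-\Psi)\D_0$. Also, $t^*\le\tau/\mu$ and $\|\D_0\|\le2t+\sqrt{\bar s}\tau\le3\tau/\mu$. Thus (a) and (b) give (II).

Comparing $d_0$ with $-\D_0$ gives $|d_0|_1\le|\D_0|_1\le A^*$. Comparing it with $0$ gives $|d_0|_1\le\bar s\tau/400$ and $|d_0|_\Psi\le2|\D_0|_\Psi\le R_0$. The optimality conditions give $|F(\theta_0+d_0)|_\infty\le\tau$. Hence $\theta_0+d_0\in B$ by \eqref{star}, and $|g_0-\Psi d_0|_\infty\le33\tau_m\le\lambda_0-\gamma_0$. This proves (III).

\smallskip
\emph{Size of the correction.} Assume (I)--(III) at step $k$. Write $E=\hP_{mk}-\Psi$ and $E'=\hP'_{mk}-\Psi$. Since $B$ has $\ell_r$-diameter $\varrho$, \eqref{hold} gives $|d_k|_2\le R_k$. Hence $|Ed_k|_\infty\le2\mu_kR_k\le\gamma_k$, and $d_k$ is feasible in \eqref{step}. Therefore $|h_k|_1\le A_k$, which gives (I) at step $k+1$, and $|h_k|_2\le R_k$ by \eqref{hold}.

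The vector $e=h_k-d_k$ satisfies $|e|_1\le2A_k$, $|e|_2\le2R_k$ and $|\hP_{mk}e|_\infty\le100\tau_m$. By (c) and \eqref{num},
$$
|e|_\Psi^2\le200\tau_mA_k+4\mu_kA_k(2R_k+|e|_\Psi)+4\mu_k^2A_k^2\le0.6R_k^2+0.04R_k|e|_\Psi .
$$
So $|e|_\Psi\le R_k$ and $\|h_k\|\le3R_k$. By (b), $|E'h_k|_\infty\le3\mu_kR_k\le\gamma_k/4$. Since $g_{k+1}-F(\theta_{k+1})=g_k-F(\theta_k)-E'h_k$, we get (II) at step $k+1$.

\smallskip
\emph{Contraction.} By (II) and $\lambda_k>33\tau_m$, the function defining $d=d_{k+1}$ is coercive, so its minimum is attained. The optimality conditions are
\begin{equation}\label{kkt}
|g_{k+1}-\Psi d|_\infty\le\lambda_k+2\gamma_k\le\lambda_{k+1}-\gamma_{k+1},\qquad d^Tg_{k+1}=|d|_\Psi^2+(\lambda_k+2\gamma_k)|d|_1 .
\end{equation}
Now $g_{k+1}=(g_k-\hP_{mk}h_k)+Eh_k-E'h_k$. We bound the three terms by the constraint in \eqref{step}, by (c) and by (b), respectively:
$$
d^Tg_{k+1}\le(\lambda_k+6\mu_kR_k+\mu_k^2A_k)|d|_1+\mu_kA_k\|d\|\le(\lambda_k+\gamma_k)|d|_1+\mu_kA_k\|d\| .
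$$
Together with \eqref{kkt}, this yields
\begin{equation}\label{key}
|d|_\Psi^2+\gamma_k|d|_1\le\mu_kA_k(|d|_2+|d|_\Psi).
\end{equation}
Let $x=\max(1,|d|_1/A_{k+1})$. By \eqref{kkt} and (II), $|F(\theta_{k+1}+d)|_\infty\le83\tau_m$. By (I), $|\theta_{k+1}+d-\theta^*|_1\le4xA^*$. So \eqref{star} gives $|\theta_{k+1}+d-\theta^*|_r\le x\varrho/8$. Since $|\theta_{k+1}-\theta^*|_r\le3\varrho/4$, we get $|d|_r\le x\varrho$, and then $|d|_2\le xR_k$ by \eqref{hold}. Inserting this in \eqref{key},
$$
\gamma_k|d|_1\le x\mu_kA_kR_k+\tfrac14\mu_k^2A_k^2\le\tfrac4{25}\,x\gamma_kA_{k+1}.
$$
This forces $x=1$. Thus $|d|_1\le A_{k+1}$ and $\theta_{k+1}+d\in B$. Using \eqref{key} once more, $|d|_\Psi^2\le R_k(R_k+|d|_\Psi)/100$, so $|d|_\Psi\le R_k/2\le R_{k+1}$. This proves (III) at step $k+1$.

\smallskip
\emph{End of the pass.} By (II) and (III), $|F(\theta_K)|_\infty\le83\tau_m+m_2A_K\le84\tau_m$. Now (I) and \eqref{star} give \eqref{goal}.
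\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
By Lemma~\ref{lem:sens}, $\phi\ge C_1/(7\bar s)\ge12(4\mu)^2$. So for $t\ge t^*$ and $\tau=\mu t$, Lemma~\ref{lem:pilot} gives $\phi|\D_0|_1\le96\tau$ and $|\D_0|_\Psi^2\le96^2\tau^2/\phi\le\bar s\tau^2/200$. This is \eqref{H}. By H\"older's inequality, $\kappa_2\ge\kappa_1^a\kappa_r^{1-a}\ge C_1/\sqrt{\bar s}$. Hence Lemma~\ref{lem:pass} gives
\begin{equation}\label{l2}
|\hat\theta(t,\mu t)-\theta^*|_2\le\sqrt{\bar s}\,\mu t\le t/8 .
\end{equation}

We next check the starting value. Let $G=|\Psi\theta^*|_\infty$. Since $\theta^*$ is $s$-sparse, $|\theta^*|_2\le G/\kappa_2$ and $|\theta^*|_\Psi^2\le G|\theta^*|_1\le G^2/\kappa_1$. So $\|\theta^*\|\le\sqrt{\bar s}G$. By (a), and by (b) with $d=\theta^*$,
$$
|S_{\rm pil}(0)-\Psi\theta^*|_\infty\le4\mu(1+2\|\theta^*\|)\le4\mu+G/2 .
$$
It follows that $t^*\le1+\sqrt{\bar s}G\le t_0$. Since $G\le m_2\sqrt p\,t^*$ and $m_2,\bar s\le n$, we also have $t_0\le Cn^{3/2}p^{1/2}t^*$. Thus only $O(\log(np))$ of the values $t_02^{-i}$ are at least $t^*$. Each is a function of the pilot block, so Lemma~\ref{lem:pass} applies to it. In total we exclude $O(\log^3(np))=O(p^3)$ exceptional events. For $N$ large enough, their union has probability at most $\e/2$.

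If $t\ge t^*$ is halved, \eqref{l2} gives $t^*\le t/4+t/8$, so the new value is still at least $t^*$. At the final value, $t/4<t^*+t/8$, that is, $t<8t^*$. Lemma~\ref{lem:pass} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We check the conditions of Theorem~\ref{th:gen}. In both cases, $\kappa_1\ge2c/(5s)$ by Lemma~\ref{lem:sens}(iii). In case (i), the same lemma gives $\kappa_r\ge(2c/5)s^{-1/r}$. So it suffices that $s/\bar s$ be small, and $\bar s$ is a constant multiple of $n/\log(p/\e)$.

In case (ii), $\kappa_r\ge\kappa_q\ge cs^{-1/q}$. Moreover, $\bar s^{1/2-1/r}\le n^{1/(4\log n)}\le2$. So it suffices that $s^{2/q}/\bar s$ be small. Since $a\ge1/(4\log n)$, this is the assumption in (ii). The prediction bound follows from $|\D|_\Psi^2\le|\Psi\D|_\infty|\D|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sup}]
Multiplying $Z$ by a constant and dividing $\theta^*$ by it changes only the constants, so we may assume that $\kappa_\infty\ge C_1$. Take $r=\infty$. Then $\bar s\ge1$ for small $c_1$.

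Let $\hat\sigma_y^2$ be the average of $y_i^2$ over the pilot block. We have $\E y_i^2=|\theta^*|_\Psi^2+\E\xi_i^2$. By Bernstein's inequality, $|\hat\sigma_y^2-\E y_i^2|\le C\mu(t^*)^2$ with probability at least $1-\e/4$. For small $c_1$ and a suitable constant $C'$, the statistic $t=C'(1+\hat\sigma_y)$ therefore satisfies $t^*\le t\le Ct^*$.

The pilot error satisfies $|\D_0|_\Psi^2\le4\Lambda t^2$. Use \eqref{pil} if $4\mu|\D_0|_1\le t$, and this bound otherwise. In both cases, $|\D_0|_\Psi^2\le72\Lambda\mu t|\D_0|_1$, so $\phi|\D_0|_1\le72\Lambda\mu t$. Hence \eqref{H} holds with $\tau=30\Lambda\mu t/\eta$, whatever the value of $s$. Lemma~\ref{lem:pass} with $q=\infty$ proves the theorem for $\hat\theta(t,\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pilot}]
We apply Lemma~\ref{lem:pilot} with $\nu=\mu$. By Lemma~\ref{lem:sens}, $\phi\ge2c/(35s)$. If $\phi\ge12\mu^2$, the first two bounds follow at once. Otherwise $s\mu^2$ is bounded from below, so $|\D|_1\le2\sqrt s|\D|_2\le4\sqrt s\,t\le Cs\mu t$. Then \eqref{pil} gives the second bound.

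Finally, (c) with $d'=e_j$ yields $|E\D|_\infty\le C\mu|\D|_1$. Hence $|\Psi\D|_\infty\le C\mu t(1+s\mu)$, and the third bound follows because $\D\in C_J(1)$.
\end{proof}

\section*{Appendix C. Proofs of the lower bounds}

The notation in each proof is local.

\begin{proof}[Proof of Theorem~\ref{th:lowR}]
The construction hides a sparse direction in the design, as in \cite{ITV,CG}, and couples it to coordinates of small variance.

\smallskip
\emph{Parameters.} Put $Q=s^{1/q}$ and $b=\lfloor\min(s,n)/6\rfloor$. Define
$$
(k,l)=\big(\lceil(Qh/\sqrt n)^{2q/(2-q)}\rceil,\,1\big)\ \text{ if }q<2,\qquad(k,l)=\big(1,\,\lceil n/h^4\rceil\big)\ \text{ if }q>2 .
$$
Both quantities inside the ceilings are at least 1. For $q>2$, this is seen by multiplying $h\le\sqrt n/Q$ and $h^{3-4/q}\le Q/n^{1/q}$. The definition of $h$ gives, in both cases,
\begin{equation}\label{par}
\sqrt{kl}\,h^2\sqrt n\le\sqrt2\min(s,n),\qquad l^{1/q-1/2}h\sqrt n\le Q,\qquad k^{1/2-1/q}Qh\le\sqrt n .
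\end{equation}
Since $h\ge2$, the first inequality implies $kl\le s/8$. Set
$$
\alpha=\sqrt{b/n},\qquad\tau=\alpha/h,\qquad\chi=\frac1{40\sqrt n\,\tau^2},\qquad\rho=k^{1/q}/Q .
$$
Since $b\ge\min(s,n)/12$, \eqref{par} gives $\chi\sqrt{kl}\le1/2$.

Split the coordinates into sets $U$, $V$, $B$ of sizes $l$, $k$, $p-k-l$. Let $u\in\R^U$ have all entries $l^{-1/2}$, and let $\Pi=I-uu^T$. Let $\omega\in\{\pm1\}^V$, and let $\beta\in\R^B$ have $b$ entries equal to $b^{-1/2}$ and the others zero. With independent standard Gaussian $x_B,g_U,g_V,g_0$ and $f=\beta^Tx_B$, define a row of the design and the parameter by
\begin{gather*}
x_U=\Pi g_U+\tau(g_0+f)u,\qquad x_V=\sqrt\rho\,g_V+\chi\tau(g_0+f)\omega,\\
\theta_B=\alpha\beta,\qquad\theta_V=-\frac{\chi\tau\alpha}\rho\,\omega,\qquad\theta_U=-\chi(\omega^T\theta_V)u .
\end{gather*}
Then $y=\alpha f+\sqrt\rho\,g_V^T\theta_V+\xi$. Each entry of $\theta_V$ has modulus $k^{-1/q}Qh/(40\sqrt n)$. By \eqref{par}, $|\theta_U|_2\le|\theta_V|_2\le1/40$. So $|\theta|_2\le1$, and $\theta$ is $s$-sparse.

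\smallskip
\emph{The design.} For $\D\in\R^p$, put $\zeta=u^T\D_U+\chi\omega^T\D_V$. Then
$$
|\D|_\Psi^2=|\Pi\D_U|_2^2+\rho|\D_V|_2^2+\tau^2\zeta^2+|\D_B+\tau\zeta\beta|_2^2\le3|\D|_2^2 .
$$
Differentiating, $F=\Psi\D$ is given by
$$
F_B=\D_B+\tau\zeta\beta,\qquad F_U=\Pi\D_U+\psi u,\qquad F_V=\rho\D_V+\chi\psi\omega,
$$
where $\psi=\tau^2\zeta+\tau\beta^TF_B$. Suppose that $|F|_\infty\le1$. Then $|\psi|=|u^TF_U|\le\sqrt l$, so $|\Pi\D_U|_\infty\le2$ and $|\D_V|_\infty\le2/\rho$. Next,
$$
|\zeta|\le\sqrt l/\tau^2+\sqrt b/\tau\le21h\sqrt n,
$$
which gives $|\D_B|_\infty\le22$. Moreover, $|\D_V|_q\le2Q$ and, by \eqref{par},
$$
|\D_U|_q\le2l^{1/q}+l^{1/q-1/2}\big(21h\sqrt n+2\chi k/\rho\big)\le24Q .
$$
If $T$ indexes the $s$ largest entries of $\D$ in modulus, then $|\D_T|_q\le48Q$. If in addition $\D\in C_J(3)$ with $|J|\le s$, then
$$
|\D_{T^c}|_q^q\le|\D_{T^c}|_1(|\D_T|_1/s)^{q-1}\le3|\D_T|_q^q .
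$$
Hence $\kappa_q(s,3)\ge1/(192Q)$.

\smallskip
\emph{Hiding $\beta$.} Let $P_\omega$ be the law of the sample when the support of $\beta$ is uniformly distributed. Let $P^0_\omega$ be its law when $f$ is replaced by an independent standard Gaussian variable in each row.

We can write $(z_U,z_V,y)=\ell f+{\cal E}$, where $\ell=(\tau u,\chi\tau\omega,\alpha)$ satisfies $|\ell|_2^2\le2b/n$. The vector ${\cal E}$ is Gaussian, independent of $x_B$, and has covariance at least $I$. So a row can be generated from the pair $(x_B,|\ell|_2f+{\cal N}(0,1))$ by a randomisation which does not involve $\beta$.

After standardisation, this pair has covariance $I+\sqrt\nu(\beta e^T+e\beta^T)$, where $e$ is the last basis vector and $\nu=|\ell|_2^2/(1+|\ell|_2^2)\le1/3$. Under $P^0_\omega$, its covariance is $I$. The likelihood ratios of ${\cal N}(0,I+A)$ and ${\cal N}(0,I+A')$ with respect to ${\cal N}(0,I)$ have inner product $\det(I-AA')^{-1/2}$. Thus, for independent $\beta,\beta'$ whose supports share $H$ points,
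$$
1+\chi^2(P_\omega,P^0_\omega)\le\E(1-\nu\beta^T\beta')^{-n}\le\E e^{4H}\le\exp(e^4b^2/|B|)\le1.04 .
$$
Here $\chi^2(\cdot,\cdot)$ is the chi-square divergence, and we bounded the hypergeometric moment generating function by the binomial one. In total variation, $P_\omega$ and $P^0_\omega$ are therefore within $0.1$.

\smallskip
\emph{Hiding $\omega$.} Under $P^0_\omega$, the rows are i.i.d.\ Gaussian with covariance at least $I$. By the choice of $\theta_V$, we have ${\rm Cov}(y,z_V)=0$. The only covariances depending on $\omega$ are
$$
{\rm Cov}(z_j,z_U)=2\tau^2\chi\omega_ju,\qquad{\rm Cov}(z_j,z_{j'})=2\tau^2\chi^2\omega_j\omega_{j'}\qquad(j\ne j'\in V).
$$
Flipping one sign changes the covariance matrix by at most $32\tau^4\chi^2(1+k\chi^2)\le1/(40n)$ in squared Frobenius norm. The Kullback--Leibler divergence between the two samples is then at most $1/80$. By Pinsker's inequality, their total variation distance is at most $0.1$.

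Neighbouring laws $P_\omega$ are thus within $0.3$. By Assouad's lemma \cite[Theorem 2.12]{Tsy}, for some $\omega$, the vector $\hat T_V$ gets at least $0.35k$ signs of $\theta_V$ wrong in expectation. It then gets at least $k/10$ of them wrong with probability above $1/4$, and the same holds for some fixed $\beta$. On that event, $|\hat T-\theta|_q\ge Qh/(400\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lowA}]
We build two priors, indexed by $\omega=\pm1$, under which the data have the same law. Put
$$
N=\big\lfloor\min\{s/2,\sqrt{ns^{1/q}},n^{2/3}\}\big\rfloor,\qquad Q=\min(s^{1/q},n/N),\qquad P=N^2/n .
$$
Then $1/4\le P\le Q$ and $PN/n\le1$.

\smallskip
\emph{Construction.} The design is block diagonal. Its last $\lfloor n/4\rfloor$ rows and $p-s$ columns form $X'$, and the corresponding coefficients vanish. Split the other rows into a set $H'$ of size $s-2$ and a set $G$ of size $n_G\in[n/2,n]$. Columns $3,\dots,s$ are the vectors $\sqrt n\,e_i$, $i\in H'$. Fix $H\subset H'$ of size $N$, and put $\alpha=N/(2n_G)$. Then $N/(2n)\le\alpha\le\min(1/Q,1/2)$.

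In the first two coordinates, we use the subscripts $u$ and $v$ for the components along $(e_1+e_2)/\sqrt2$ and $(e_1-e_2)/\sqrt2$. With independent standard Gaussian $g_i,g_i'$, set
$$
\begin{array}{llll}
i\in G:&X_{iu}=g_i+\omega\alpha\sqrt Q\,g_i',&X_{iv}=g_i'/\sqrt Q,&{\rm Var}\,W_{i1}=1-\omega\alpha,\\[1mm]
i\in H:&X_{iu}=Ng_i/(2\sqrt n),&X_{iv}=-\omega\sqrt n\,g_i/N,&{\rm Var}\,W_{i1}=1+\omega/2 .
\end{array}
$$
On these rows, ${\rm Var}\,W_{i2}=2-{\rm Var}\,W_{i1}$. On the other rows, the first two columns of $X$ vanish. All remaining entries of $W$ have variance 1. The choice of $\alpha$ ensures that $D=I$.

Let $a_u$ and $a_v$ be the restrictions to $H'$ of $X_u/\sqrt n$ and $X_v/\sqrt n$. Index columns $3,\dots,s$ by $H'$, and set
$$
\theta_u=R/2,\qquad\theta_v=-\omega\alpha QR/2,\qquad\theta_{H'}=-a_u\theta_u-a_v\theta_v .
$$
Then $y_i=Rg_i/2+\xi_i$ on $G$, and $y_i=\xi_i$ elsewhere.

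Integrate out $g$ and $g'$. The rows of the data are independent and Gaussian. In each row, ${\rm Cov}(X_{iu},X_{iv})$ is cancelled by ${\rm Cov}(W_{iu},W_{iv})={\rm Var}\,W_{i1}-1$. No other mean or covariance depends on $\omega$. So the law of $(y,Z)$ is the same for both signs.

\smallskip
\emph{The priors charge the class.} For large $n$, with probability at least $0.9$, we have $\sum_Hg_i^2\le2N$ and $\sum_H|g_i|^q\le CN$, and the second moments of $(g_i,g_i')$ over $G$ are within $C/\sqrt n$ of their expectations. On this event,
$$
|a_u|_2^2\le\tfrac12,\qquad|a_u|_1\le P,\qquad|a_u|_q\le CN^{1+1/q}/n,\qquad|a_v|_1\le\sqrt2,\qquad|a_v|_2^2\le2/N .
$$
Hence $|\theta|_2\le R$ and $\max_j\Psi_{jj}\le C$. Let $\Gamma$ be the Gram matrix of $(X_u,X_v)$ on $G$, divided by $n$. Since $\alpha\ge1/(4\sqrt n)$,
$$
\Gamma_{uu}\le C,\qquad\Gamma_{vv}\le C/Q,\qquad|\Gamma_{uv}|\le C\alpha,\qquad\det\Gamma\ge1/(8Q).
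$$

Let $\D\in C_J(3)$ with $|J|\le s$ and $|\Psi\D|_\infty\le1$. Write $\D=(\D^1,\D')$ according to the two blocks, and put $f=\D_{H'}+a_u\D_u+a_v\D_v$. Then
$$
(\Psi\D)_{H'}=f,\qquad\binom{(\Psi\D)_u}{(\Psi\D)_v}=\Gamma\binom{\D_u}{\D_v}+\binom{a_u^Tf}{a_v^Tf}.
$$
So the two entries of $\Gamma(\D_u,\D_v)^T$ are bounded by $CP$ and $C$. Cramer's rule gives
$$
|\D_u|\le C(P+\alpha Q)\le CP,\qquad|\D_v|\le CQ(1+\alpha P)\le CQ .
$$
Consequently, $|\D_{H'}|_q\le s^{1/q}+CN^{1/q}PN/n+CQ\le Cs^{1/q}$. Thus $|\D^1|_q\le Cs^{1/q}$ and $|\D^1|_1\le Cs$.

For the second block, $|\D'_{J^c}|_1\le3|\D'_J|_1+3|\D^1|_1$. So either $\D'\in C_J(4)$, or $|\D'|_1\le Cs$. In the first case, $|\D'|_q\le s^{1/q}/c_0$. In the second case, Lemma~\ref{lem:sens}(i) and (ii), applied to $\Psi'$, give $|\D'|_q\le Cs^{1/q}$. Hence $\kappa_q(s,3)\ge cs^{-1/q}$.

\smallskip
\emph{Conclusion.} With $\omega$ uniform, $\hat T_v$ gets the sign of $\theta_v$ wrong with probability at least $1/2$. So, with probability at least $0.4$, the instance belongs to the class and
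$$
|\hat T-\theta|_q\ge\frac{|\theta_v|}{\sqrt2}\ge\frac R6\cdot\frac{QN}n=\frac R6\min\Big\{1,\frac{s^{1/q}N}n\Big\}.
$$
It remains to insert the value of $N$ and to note that $s^{1/q}n^{-1/3}=(s^{3/(2q)}/\sqrt n)^{2/3}$.
\end{proof}

\end{document}
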